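\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bU}{\mathbf{U}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\Tr}{\operatorname{trace}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Supp}{\operatorname{supp}}
\newcommand{\Dist}{\operatorname{dist}}
\newcommand{\MKd}{\operatorname{dist_{MK,2}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Lohe Mean-Field Limit]{A Short Proof of the Mean-Field Limit of the Lohe Matrix Model and of Its Emergent Dynamics}
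\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golse and Ha proved that the Lohe matrix model with $N$ oscillators is approximated by a Vlasov type equation, with an error $O(1/\sqrt N)$ in quadratic Monge-Kantorovich distance. We deduce this theorem from the product rule for the ratio $V^*U$ of two unitary trajectories, the triangle inequality, and the variance of a sample mean. The resulting bound is smaller and controls all the oscillators at once. The same product rule gives the well-posedness of the kinetic equation and both synchronization theorems of Golse and Ha. We also show that their mean-field inequality, whose constants were printed without the coupling strength $\ka$, holds literally if and only if $\ka\le5$.
\end{abstract}


\maketitle

\section{Introduction}\label{sec:1}

The mathematical theory of synchronization grew out of the phase models of Winfree \cite{Wi} and Kuramoto \cite{Ku}. Lohe \cite{Lo-1,Lo-2} replaced the phases with $d\times d$ unitary matrices $U_1,\dots,U_N$, governed by
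\begin{equation}\label{Lohe}
\dot U_jU_j^*=A_j+\frac{\ka}{2N}\sum_{k=1}^N(U_kU_j^*-U_jU_k^*),\qquad j=1,\dots,N.
\end{equation}
Here $\ka\ge0$ is the coupling strength, and the frequency $A_j=-\mathrm{i}H_j$ comes from a constant Hermitian matrix $H_j$. Phase-locking for finite $N$ is studied in \cite{H-R,Ry}, and a stochastic variant in \cite{K-K}. Golse and Ha \cite{G-H} treated the limit $N\to\infty$, and recently did the same for the Schr\"odinger-Lohe model \cite{G-H2}. This paper gives shorter answers to the two questions settled in \cite{G-H}:
\begin{quote}
\begin{itemize}
\item How far is the law of one oscillator in \eqref{Lohe} from the solution of the limiting kinetic equation?
\item For which data does that solution synchronize?
\end{itemize}
\end{quote}

\subsection*{Notation.}

We write $\bU(d)$ for the unitary group, $\fu(d)$ for the space of skew-Hermitian matrices, and $\Gamma:=\bU(d)\times\fu(d)$ for the phase space. On $M_d(\bbc)$, the operator norm is $\|\cdot\|$, and the Frobenius norm $\|\cdot\|_2$ comes from the real inner product $\la X,Y\ra:=\RE\Tr(X^*Y)$. With $\sk X:=\frac12(X-X^*)$, one has
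\[
\|\sk X\|_2\le\|X\|_2,\qquad\|XYZ\|_2\le\|X\|\,\|Y\|_2\,\|Z\|,
\]
and the second inequality is an equality when $X$ and $Z$ are unitary.

The set of Borel probability measures on $\Gamma$ is $\cP(\Gamma)$, and $\Phi\#\nu$ is the image of $\nu$ under $\Phi$. For $\nu,\nu'\in\cP(\Gamma)$, the quantity $\MKd(\nu,\nu')^2$ is the infimum of $\bbe(\|U-V\|_2^2+\|A-B\|_2^2)$ over all random pairs such that $(U,A)$ has law $\nu$ and $(V,B)$ has law $\nu'$. Statements quoted from \cite{G-H} refer to the arXiv text of September 2018.

\subsection*{Main results and outline of the paper.}

The kinetic Lohe equation is
\begin{equation}\label{KLohe}
\partial_tf+\Div_U\big(f\,(A+\ka\sk(MU^*))U\big)=0,\qquad M(t):=\int_\Gamma U f(t,dUdA).
\end{equation}
Let $F_{N:1}(t)$ be the law of $(U_1(t),A_1)$ when the initial data $(U_j(0),A_j)$ in \eqref{Lohe} are independent with law $f(0)$. We prove in Theorem \ref{T-MF} that, for every $\ka\ge0$,
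\begin{equation}\label{Main}
\MKd(f(t),F_{N:1}(t))^2\le\frac d{4N}(e^{2\ka t}-1)^2.
\end{equation}
The main theorem of Golse and Ha \cite[Theorem 3.1]{G-H} is stated as
\begin{equation}\label{GH}
\MKd(f(t),F_{N:1}(t))^2\le\frac{8d}{5N}(e^{10t}-1).
\end{equation}
These constants correspond to $\ka=2$, because a factor $\ka/2$ is dropped when the interaction terms are estimated in \cite[Section 3.3]{G-H}. With this factor restored, their argument gives the bound
\begin{equation}\label{GHk}
\frac{8\ka d}N\int_0^te^{(1+9\ka/2)s}\,ds,
\end{equation}
which equals the right-hand side of \eqref{GH} when $\ka=2$. The right-hand side of \eqref{Main} is at most $\frac{\ka d}N\int_0^te^{4\ka s}ds$. Hence \eqref{Main} implies \eqref{GHk} for every $\ka$, and the literal form \eqref{GH} for $\ka\le5/2$. Appendix \ref{App:B}, which is not needed elsewhere, proves \eqref{GH} for $\ka\le5$ and disproves it for every $\ka>5$.

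The proof in \cite{G-H} follows \cite{G-M-P}: it propagates a coupling of $N$-oscillator distributions by a transport equation on $\Gamma^{2N}$. A shorter known route is the coupling of trajectories due to McKean \cite{McK} and Sznitman \cite{Sz}; see \cite{C-D} for a review, and \cite{B-H,Do} for the deterministic theory. The closest instance we know is the work of Chen, Lin and Parmaksiz \cite[Section 5]{C-L-P} on the sphere, without frequencies. They use this coupling to separate the sampling error from the interaction error, and control the latter by a one-sided estimate on squared distances.

We use the same coupling and the same separation, and neither is new. The simplification lies in the steps that usually follow.
\begin{itemize}
\item We differentiate the ratio $V^*U$, as in Duhamel's formula, instead of the squared distance. The frequency cancels exactly, and the triangle inequality replaces all energy estimates and trace identities.
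\item We estimate the largest error among the $N$ oscillators, for each initial configuration. Exchangeability is therefore never used.
\item Probability enters only through the variance of the mean of $N$ independent unitary matrices. The centered two-body kernel of \cite{Sz,G-H}, with its diagonal and cross terms, does not appear.
\end{itemize}
Ratios of oscillators and differential inequalities for diameters are standard in the study of phase-locking \cite{H-R,Ry}. The cubic inequality in Section \ref{sec:4} is that of \cite{G-H}, and only its derivation differs.

Section \ref{sec:2} contains the one lemma behind \eqref{Main}, and Section \ref{sec:3} proves \eqref{Main}. Sections \ref{sec:4} and \ref{sec:5} recover Theorems 4.1 and 5.1 of \cite{G-H}, on complete and practical synchronization. Well-posedness is proved in Appendix \ref{App:A}. No result from the papers cited above is assumed.

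\section{The Lohe Model and Its Basic Estimate}\label{sec:2}

\begin{Def}
A \emph{field} is a continuous map $M:[0,\infty)\to M_d(\bbc)$ with $\|M(t)\|\le1$ for all $t$. A curve $U$ in $\bU(d)$ is \emph{driven by $M$ with frequency} $A\in\fu(d)$ if
\begin{equation}\label{Driven}
\dot U=(A+\ka\sk(MU^*))U.
\end{equation}
\end{Def}

The right-hand side of \eqref{Driven} is continuous in $t$, smooth in $(U,A)$, and tangent to the compact manifold $\bU(d)$. Together with $\dot A=0$, it thus generates a global flow $\Phi^M(t,s)$ on $\Gamma$. For $z=(U^0,A)$ we write $\Phi^M(t,0)z=(U^M(t,z),A)$. The system \eqref{Lohe} has a global flow for the same reason. It says that each $U_j$ is driven, with frequency $A_j$, by the field
\[
M_N:=\frac1N\sum_{k=1}^NU_k.
\]

If $\dot U=XU$ and $\dot V=YV$ with $X(t),Y(t)\in\fu(d)$, the product rule gives
\begin{equation}\label{Ratio}
\frac d{dt}(V^*U)=V^*(X-Y)U.
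\end{equation}

\begin{Lem}\label{L-Basic}
Let $U$ and $V$ be driven by the fields $L$ and $M$ respectively, with the same frequency and the same initial value. Then
\[
\|U(t)-V(t)\|_2\le\ka\int_0^t\big(\|L-M\|_2+\|U-V\|_2\big)\,ds.
\]
\end{Lem}

\begin{proof}
Here $X-Y=\ka\sk\big((L-M)U^*+M(U-V)^*\big)$. Integrate \eqref{Ratio}, and use $\|U-V\|_2=\|V^*U-I\|_2$ and $\|M\|\le1$.
\end{proof}

\section{The Mean-Field Limit}\label{sec:3}

\subsection{The kinetic and Liouville equations}

The Liouville equation is the continuity equation on $\Gamma^N$ associated with \eqref{Lohe}:
\begin{equation}\label{Lio}
\partial_tF_N+\sum_{j=1}^N\Div_{U_j}\big(F_N\,(A_j+\ka\sk(M_NU_j^*))U_j\big)=0.
\end{equation}
Solutions of \eqref{KLohe} and \eqref{Lio} are weakly continuous curves of probability measures that satisfy the equation in the weak sense; see \eqref{Weak}. The next proposition is the usual method of characteristics. Its proof is in Appendix \ref{App:A}.

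\begin{Prop}\label{P-WP}
For each $f^0\in\cP(\Gamma)$, equation \eqref{KLohe} has a unique solution with $f(0)=f^0$, and $f(t)=\Phi^M(t,0)\#f^0$ with $M$ as in \eqref{KLohe}. Likewise, the unique solution of \eqref{Lio} with given $F_N(0)$ is the image of $F_N(0)$ under the flow of \eqref{Lohe}.
\end{Prop}

\subsection{Convergence rate}

\begin{Thm}\label{T-MF}
Let $\ka\ge0$ and $f^0\in\cP(\Gamma)$. Let $f$ and $F_N$ solve \eqref{KLohe} and \eqref{Lio} with initial data $f^0$ and $(f^0)^{\otimes N}$. Then the first marginal $F_{N:1}$ of $F_N$ satisfies
\[
\MKd(f(t),F_{N:1}(t))^2\le\frac d{4N}(e^{2\ka t}-1)^2\qquad\text{for all }t\ge0\text{ and }N\ge1.
\]
\end{Thm}

\begin{proof}
Let $z_j=(U_j^0,A_j)$, $1\le j\le N$, be independent with law $f^0$. Let $(U_j)$ solve \eqref{Lohe} with these data, and set $V_j(t):=U^M(t,z_j)$. By Proposition \ref{P-WP}, the pair $(U_1(t),A_1)$ has law $F_{N:1}(t)$, while the pairs $(V_j(t),A_j)$ are independent with law $f(t)$. Put
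\[
\delta:=\max_{1\le j\le N}\|U_j-V_j\|_2,\qquad\eta:=\Big\|\frac1N\sum_{k=1}^NV_k-M\Big\|_2.
\]
The $V_k$ are independent with mean $M$, and $\|V_k\|_2^2=d$. Hence
\begin{equation}\label{Var}
\bbe\,\eta^2=\frac{d-\|M\|_2^2}N\le\frac dN.
\end{equation}
Since $\|M_N-M\|_2\le\delta+\eta$, Lemma \ref{L-Basic} and Gronwall's lemma give successively
\[
\delta(t)\le\ka\int_0^t(2\delta+\eta)\,ds,\qquad\delta(t)\le\ka\int_0^te^{2\ka(t-s)}\eta(s)\,ds.
\]
By Minkowski's inequality and \eqref{Var},
\[
\MKd(f(t),F_{N:1}(t))\le\big(\bbe\,\delta(t)^2\big)^{1/2}\le\tfrac12\sqrt{d/N}\,(e^{2\ka t}-1).\qedhere
\]
\end{proof}

The proof requires no moment of $f^0$, and it bounds $\bbe\max_j\|U_j-V_j\|_2^2$ by the same quantity.

\section{Emergent Dynamics: Identical Hamiltonians}\label{sec:4}

From now on $\ka>0$, and $f$ solves \eqref{KLohe} with $f^0(K)=1$ for some compact set $K\subset\Gamma$. Define
\[
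D(t):=\max_{z,z'\in K}\|U^M(t,z)-U^M(t,z')\|_2,\qquad\alpha:=\max_{(U,A),(V,B)\in K}\|A-B\|_2.
\]
For $K=\Supp f^0$, the number $D(t)$ is the diameter of the support of the $U$-marginal of $f(t)$. Identical Hamiltonians correspond to $\alpha=0$.

\subsection{The diameter inequality}

\begin{Lem}\label{L-Diam}
The function $D$ is Lipschitz continuous, and almost everywhere
\begin{equation}\label{DIneq}
-\alpha-\ka D\le\dot D\le\alpha-\ka D+\tfrac\ka2D^3.
\end{equation}
Consequently $D\le y$ on the interval of existence of the solution of
\begin{equation}\label{ODE}
\dot y=\alpha-\ka y+\tfrac\ka2y^3,\qquad y(0)=D(0).
\end{equation}
\end{Lem}

\begin{proof}
Let $U,V$ be driven by $M$ and issued from two points of $K$, with frequencies $A,B$. Set $Z:=V^*U-I$, so that $\|Z\|_2=\|U-V\|_2$. Formula \eqref{Ratio} becomes
\begin{equation}\label{ZEq}
\dot Z=V^*(A-B)U-\tfrac\ka2(V^*MZ+ZM^*U).
\end{equation}
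Thus $\|\dot Z\|_2\le\alpha+\ka\|Z\|_2\le\alpha+2\ka\sqrt d$. This shows that $D$ is Lipschitz continuous and gives the lower bound in \eqref{DIneq}.

For $W=U^M(t,z)$ with $z\in K$, one has
\[
V^*W+W^*V=2I-(V-W)^*(V-W)\ge(2-D^2)I.
\]
Integrating against $f^0(dz)$ gives $V^*M+M^*V\ge(2-D^2)I$, and the same holds with $U$ in place of $V$. Hence $\la Z,V^*MZ\ra$ and $\la Z,ZM^*U\ra$ are both at least $(1-\frac12D^2)\|Z\|_2^2$.

Let $t>0$ be a point of differentiability of $D$. If $D(t)=0$, then $\dot D(t)=0$ and \eqref{DIneq} holds. Otherwise, choose $U,V$ with $\|Z(t)\|_2=D(t)$. The function $D^2-\|Z\|_2^2$ has a minimum at $t$, so that
\[
D\dot D=\la Z,\dot Z\ra\le\alpha D-\ka(1-\tfrac12D^2)D^2
\]
at that time. This proves \eqref{DIneq}. Finally, $w:=(D-y)_+$ vanishes at $0$ and satisfies $\dot w\le Cw$ almost everywhere on each compact interval where $y$ exists. Therefore $w=0$.
\end{proof}

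\subsection{Complete synchronization}

\begin{Thm}\label{T-CS}
If $\alpha=0$ and $D(0)<\sqrt2$, then
\[
D(0)^2e^{-2\ka t}\le D(t)^2\le\frac{2D(0)^2}{(2-D(0)^2)e^{2\ka t}+D(0)^2}\qquad\text{for all }t\ge0.
\]
\end{Thm}

\begin{proof}
The lower bound follows from $\dot D\ge-\ka D$. The upper bound is $y(t)^2$, where $y$ solves \eqref{ODE} with $\alpha=0$.
\end{proof}

The upper bound is that of \cite[Theorem 4.1]{G-H}. The lower bound there carries an additional factor $1-\frac12D(0)^2(1-e^{-2\ka t})\le1$.

\section{Emergent Dynamics: Nonidentical Hamiltonians}\label{sec:5}

For $0<r<(2/3)^{3/2}$, the equation $\zeta-\frac12\zeta^3=r$ has two positive roots $\zeta_1(r)<\sqrt{2/3}<\zeta_2(r)$, and $\zeta_2$ is decreasing in $r$. Let $f_\ka$ solve \eqref{KLohe} with coupling strength $\ka$ and initial data $f^0$, and set
\[
\Lambda_\ka(t):=\iint_{\Gamma\times\Gamma}\|U-V\|_2^2\,f_\ka(t,dUdA)f_\ka(t,dVdB).
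\]

\begin{Thm}\label{T-PS}
Assume that $\ka>(3/2)^{3/2}\alpha>0$ and $D(0)<\zeta_2(\alpha/\ka)$. Then
\[
\varlimsup_{t\to\infty}\Lambda_\ka(t)^{1/2}\le\varlimsup_{t\to\infty}D(t)\le\zeta_1(\alpha/\ka)\le\frac{3\alpha}{2\ka}.
\]
In particular, practical synchronization holds: $\lim_{\ka\to\infty}\varlimsup_{t\to\infty}\Lambda_\ka(t)=0$.
\end{Thm}

\begin{proof}
The right-hand side of \eqref{ODE} is positive on $[0,\zeta_1)$ and negative on $(\zeta_1,\zeta_2)$. Hence $y$ is global and tends to $\zeta_1$. Now $\Lambda_\ka^{1/2}\le D\le y$ by Lemma \ref{L-Diam}, and $\alpha/\ka=\zeta_1(1-\frac12\zeta_1^2)\ge\frac23\zeta_1$. The last assertion follows because the hypotheses remain true when $\ka$ increases.
\end{proof}

\section{Conclusion}\label{sec:6}

The three theorems of \cite{G-H} all follow from the identity \eqref{Ratio}. For two oscillators with the same initial data in different fields, it gives the mean-field limit. For two oscillators with different initial data in the same field, it gives synchronization. Appendix \ref{App:B} shows that the exponential growth in time of the mean-field error cannot be avoided without further assumptions on $f^0$.

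\appendix

\section{Proof of Proposition \ref{P-WP}}\label{App:A}

\noindent$\bullet$ \textit{Step 1 (the linear equation).} Fix a field $M$, and let $b$ be the right-hand side of \eqref{Driven}. The weak form of $\partial_tf+\Div_U(fb)=0$ is
\begin{equation}\label{Weak}
\int_\Gamma\psi(t)\,df(t)-\int_\Gamma\psi(0)\,df(0)=\int_0^t\!\!\int_\Gamma\big(\partial_s\psi+d_U\psi(b)\big)\,df(s)\,ds
\end{equation}
for all $t>0$ and $\psi\in C^1_c([0,t]\times\Gamma)$. By the chain rule, $\Phi^M(t,0)\#f^0$ is a solution. Conversely, let $f$ be a solution and let $\phi\in C^1_c(\Gamma)$. The function $\psi(s,z):=\phi(\Phi^M(t,s)z)$ is of class $C^1$, and its support is compact because the flow preserves $A$. It is constant along trajectories, so the right-hand side of \eqref{Weak} vanishes. Hence $f(t)=\Phi^M(t,0)\#f^0$. The same classical argument on $\Gamma^N$ proves the assertion about \eqref{Lio}.

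\smallskip
\noindent$\bullet$ \textit{Step 2 (the fixed point).} By Step 1, the solutions of \eqref{KLohe} correspond exactly to the fields $M$ fixed by the map
\[
(\cT M)(t):=\int_\Gamma U^M(t,z)f^0(dz).
\]
This map sends fields to fields, and the set of fields is complete for the norm $|M|:=\sup_{t\ge0}e^{-3\ka t}\|M(t)\|_2$. For each $z$, Lemma \ref{L-Basic} shows that the finite number $w:=|U^L(\cdot,z)-U^M(\cdot,z)|$ satisfies $w\le\frac13(|L-M|+w)$. Thus $|\cT L-\cT M|\le\frac12|L-M|$, and $\cT$ has a unique fixed point.\qed

\section{The Optimal Exponent}\label{App:B}

\begin{Prop}\label{P-Sharp}
In the setting of Theorem \ref{T-MF}, one has
\begin{equation}\label{Up}
\MKd(f(t),F_{N:1}(t))^2\le\frac dN(e^{\ka t}-1)^2.
\end{equation}
Conversely, if $d\ge1$ and $0<\lambda<\ka$, there is a finitely supported $f^0$ such that
\begin{equation}\label{Low}
\varliminf_{N\to\infty}N\MKd(f(t),F_{N:1}(t))^2\ge d\Big(1-\frac\lambda\ka\Big)(e^{\lambda t}-1)^2\qquad\text{for all }t\ge0.
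\end{equation}
Therefore \eqref{GH} holds for all $f^0$, $N$ and $t$ if and only if $\ka\le5$.
\end{Prop}

The bound \eqref{Up} is a matrix counterpart of the one-sided estimate of Chen, Lin and Parmaksiz on the sphere \cite[Lemma 5.1]{C-L-P}.

\begin{proof}
$\bullet$ \textit{Step 1 (upper bound).} Keep the notation of the proof of Theorem \ref{T-MF}, and set
\[
R_j:=V_j^*U_j-I,\qquad S_j:=U_jV_j^*-I,\qquad h^2:=\frac1N\sum_{j}\|U_j-V_j\|_2^2.
\]
Both $R_j$ and $S_j$ have Frobenius norm $\|U_j-V_j\|_2$. The matrices
\[
G_{jk}:=\sk(U_kU_j^*-V_kV_j^*)=\sk\big(V_k(R_k-R_j)U_j^*\big)
\]
satisfy $G_{kj}=-G_{jk}$ and $\|G_{jk}\|_2\le\|R_j-R_k\|_2$. Write $\dot U_j=X_jU_j$ and $\dot V_j=Y_jV_j$. Then $X_j-Y_j$ differs from $\frac\ka N\sum_kG_{jk}$ by a matrix of Frobenius norm at most $\ka\eta$. The trace of \eqref{Ratio} gives $\frac12\frac d{dt}\|U_j-V_j\|_2^2=\la X_j-Y_j,S_j\ra$. Averaging over $j$ and symmetrizing, we obtain
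\[
\frac12\frac{d}{dt}h^2\le\frac\ka{2N^2}\sum_{j,k}\la G_{jk},S_j-S_k\ra+\ka\eta h\le\ka h^2+\ka\eta h.
\]
The last step uses the Cauchy-Schwarz inequality, together with
\[
\frac1{N^2}\sum_{j,k}\|R_j-R_k\|_2^2=2h^2-2\Big\|\frac1N\sum_jR_j\Big\|_2^2\le2h^2
\]
and the same bound for the $S_j$. Gronwall's lemma, applied to $(h^2+\epsilon)^{1/2}$ with $\epsilon\downarrow0$, gives $h(t)\le\ka\int_0^te^{\ka(t-s)}\eta(s)\,ds$. By symmetry $\bbe h^2=\bbe\|U_1-V_1\|_2^2$, so \eqref{Up} follows from \eqref{Var} and Minkowski's inequality.

\smallskip
\noindent$\bullet$ \textit{Step 2 (lower bound).} Let $a:=\sqrt{1-\lambda/\ka}$ and $b:=\sqrt{\lambda/\ka}$. Let $f^0$ be the law of $(uI,0)$, where $u$ is uniform on the four points $\Sigma:=\{\pm a\pm\mathrm{i}b\}$. Since $\bbe u=0$, one has $f(t)=f^0$ for all $t$. The solution of \eqref{Lohe} is $U_j=u_jI$, where
\[
\dot u_j=\tfrac\ka2(m-\bar mu_j^2),\qquad\dot m=\tfrac\ka2(m-\bar mq),\qquad m:=\frac1N\sum_ju_j,\quad q:=\frac1N\sum_ju_j^2.
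\]
Fix $t$. For $s\le t$, both $|m(s)|$ and $|u_j(s)-u_j(0)|$ are at most $e^{\ka t}|m(0)|$, and $\bbe|m(0)|^2=1/N$. By the law of large numbers, $\sup_{s\le t}|q(s)-q_0|\to0$ in probability, where $q_0:=\bbe u^2=1-2b^2$. The real part $x:=\RE m$ solves
\[
\dot x=\lambda x-\tfrac\ka2\RE\big(\bar m(q-q_0)\big).
\]
Hence $\sqrt N(x(t)-e^{\lambda t}x(0))\to0$ in probability. By the central limit theorem, $\sqrt N(x(t)-x(0))$ converges in law to a centered Gaussian of variance $a^2(e^{\lambda t}-1)^2$.

The event $\Omega_N:=\{e^{\ka t}|m(0)|<\min(a,b)\}$ has probability tending to $1$. On this event, $u_j(0)$ is the point of $\Sigma$ closest to $u_j(t)$, for every $j$. Since $f(t)$ is carried by $\Sigma I\times\{0\}$, symmetry and the Cauchy-Schwarz inequality give
\[
\MKd(f(t),F_{N:1}(t))^2\ge\frac dN\sum_j\bbe\Dist(u_j(t),\Sigma)^2\ge d\,\bbe\big[\mathbf 1_{\Omega_N}(x(t)-x(0))^2\big].
\]
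Fatou's lemma for convergence in law now yields \eqref{Low}.

\smallskip
\noindent$\bullet$ \textit{Step 3 (the range of validity).} If $\ka\le5$, then $(e^{\ka t}-1)^2\le e^{10t}-1$, so \eqref{Up} implies \eqref{GH}. If $\ka>5$, take $\lambda\in(5,\ka)$. Choosing first $t$ and then $N$ large, we see that \eqref{Low} contradicts \eqref{GH}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B-H} W. Braun and K. Hepp: \textit{The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles.} Comm. Math. Phys. \textbf{56} (1977), 101--113.

\bibitem{C-D} L.-P. Chaintron and A. Diez: \textit{Propagation of chaos: a review of models, methods and applications. II. Applications.} arXiv:2106.14812.

\bibitem{C-L-P} S. Chen, Z. Lin and E. Parmaksiz: \textit{Uniform-in-time propagation of chaos for the Kuramoto model on the sphere.} arXiv:2611.15015.

\bibitem{Do} R. L. Dobrushin: \textit{Vlasov equations.} Funct. Anal. Appl. \textbf{13} (1979), 115--123.

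\bibitem{G-H} F. Golse and S.-Y. Ha: \textit{A mean-field limit of the Lohe matrix model and emergent dynamics.} Arch. Ration. Mech. Anal. \textbf{234} (2019), 1445--1491; arXiv:1809.05086.

\bibitem{G-H2} F. Golse and S.-Y. Ha: \textit{The mean-field limit of the Schr\"odinger-Lohe model and emergent dynamics.} arXiv:2609.03848.

\bibitem{G-M-P} F. Golse, C. Mouhot and T. Paul: \textit{On the mean field and classical limits of quantum mechanics.} Comm. Math. Phys. \textbf{343} (2016), 165--205.

\bibitem{H-R} S.-Y. Ha and S. W. Ryoo: \textit{On the emergence and orbital stability of phase-locked states for the Lohe model.} J. Stat. Phys. \textbf{163} (2016), 411--439.

\bibitem{K-K} D. Kim and J. Kim: \textit{Stochastic Lohe matrix model on the Lie group and mean-field limit.} J. Stat. Phys. \textbf{178} (2020), 1467--1514.

\bibitem{Ku} Y. Kuramoto: \textit{Self-entrainment of a population of coupled non-linear oscillators.} Lecture Notes in Phys. \textbf{39}, Springer, 1975, 420--422.

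\bibitem{Lo-1} M. A. Lohe: \textit{Non-Abelian Kuramoto models and synchronization.} J. Phys. A \textbf{42} (2009), 395101.

\bibitem{Lo-2} M. A. Lohe: \textit{Quantum synchronization over quantum networks.} J. Phys. A \textbf{43} (2010), 465301.

\bibitem{McK} H. P. McKean: \textit{Propagation of chaos for a class of non-linear parabolic equations.} Lecture Series in Differential Equations, Session 7, Catholic Univ., 1967, 41--57.

\bibitem{Ry} S.-Y. Ryoo: \textit{Asymptotic formation and orbital stability of phase-locked states in Kuramoto--Lohe type synchronization models on Lie groups.} arXiv:2109.14761.

\bibitem{Sz} A.-S. Sznitman: \textit{Topics in propagation of chaos.} Lecture Notes in Math. \textbf{1464}, Springer, 1991, 165--251.

\bibitem{Wi} A. T. Winfree: \textit{Biological rhythms and the behavior of populations of coupled oscillators.} J. Theoret. Biol. \textbf{16} (1967), 15--42.

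\end{thebibliography}

\end{document}
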